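\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title[Cones of cycles on blown-up hypersurfaces]{From thin valuations to round cones: cycles on blow-ups of very general hypersurfaces}
\author{Claude}
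\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nef and pseudoeffective cones of cycles, in every codimension, on the blow-up at $r$ very general points of a very general hypersurface of dimension $n$ and degree $d\ge C_nr^{n-1}$. In particular, a class $aH-\sum m_iE_i$ with $a,m_i\ge0$ is nef as soon as its top self-intersection is non-negative. For surfaces this says that the exceptional curves are the only negative curves.

The result comes from a Nagata type theorem for several monomial valuations with arbitrary real weights, which holds on cyclic covers of large degree of any smooth projective variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and $L$ an ample line bundle. Blow up $r$ very general points, with exceptional divisors $E_1,\dots,E_r$. If the class
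\[
L-m_1E_1-\dots-m_rE_r,\qquad m_i\ge0,
\]
is nef, then $\sum m_i^n\le L^n$. The basic problem of local positivity is to decide when this volume bound is the only obstruction. For $m_1=\dots=m_r$ one is asking whether a Seshadri constant is maximal. For arbitrary $m_i$ one is asking for a whole cone, and on the plane the expected answer is the $(-1)$-curves conjecture.

Much has recently been learned about equal multiplicities. OpenAI proved Nagata's conjecture and showed that the $r$-point Seshadri constant of any $(X,L)$ is maximal for large $r$ \cite{OAI1,OAI2,OAI3}; see \cite{Tev,Bru,Ito,LU2} for accounts and refinements. Irrational one-point Seshadri constants appeared in \cite{LU1,MMSZ}. Rollenske \cite{Rol} then noticed that a cyclic cover turns a minimal valuation, in the sense of \cite{DHKRS}, into a maximal Seshadri constant. Building on this, Cao \cite{Cao} proved that a very general surface of degree at least four in $\IP^3$ has maximal Seshadri constant at any number of very general points.

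A maximal Seshadri constant gives one ray in the boundary of the nef cone. The aim of this paper is to find the entire boundary, and to do so in every dimension. It costs little to allow monomial valuations in place of points, so we set up the problem in that generality.

A \emph{weight} is a vector $a\in\IR_{>0}^n$, and its \emph{volume} is $\vol(a)=a_1\cdots a_n$. A \emph{chart} is a smooth point together with local coordinates $z=(z_1,\dots,z_n)$. The two define a valuation
\[
\nu_{z,a}\Big(\sum c_\alpha z^\alpha\Big)=\min\Big\{\frac{\alpha_1}{a_1}+\dots+\frac{\alpha_n}{a_n}:c_\alpha\ne0\Big\}.
\]

\begin{defin}
A tuple of weights $(a^1,\dots,a^r)$ is \emph{minimal} for $L$ if $\sum\vol(a^i)=L^n$ and if, for every $k\ge1$ and general charts $z^1,\dots,z^r$,
\[
\min_i\nu_{z^i,a^i}(\sigma)\le k\qquad\text{for all }0\ne\sigma\in H^0(X,kL).
\]
We call $(X,L)$ \emph{$r$-unobstructed} if every tuple of at most $r$ weights of total volume $L^n$ is minimal.
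\end{defin}

A dimension count shows that the inequality cannot hold for all $k$ if the total volume is smaller. A $1$-unobstructed surface is DHKRS in every degree, in the terminology of \cite{Rol}. Our main result is the following.

\begin{mainthm}\label{thm:A}
For every $n\ge2$ there is a constant $C_n$ with the following property. Let $S$ be a smooth projective variety of dimension $n$, let $H$ be very ample, let $r,e\ge1$, and let
\[
d\ge C_n\,(rH^n)^{n-1}.
\]
If $\pi\colon X\to S$ is the cyclic cover of degree $d$ defined by a very general section of $(eH)^{\otimes d}$, then $(X,\pi^*H)$ is $r$-unobstructed.
\end{mainthm}

We pass from $S$ to $X$ as in \cite{Rol}. The new input is a statement on $S$ about weights that are thin in one direction.

\begin{mainthm}\label{thm:B}
For every $n\ge2$ there is a constant $c_n$ with the following property. Let $(S,H)$ be as in Theorem~\ref{thm:A}, and let $a^1,\dots,a^r$ be weights of total volume $H^n$ with
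\[
a^i_j\ge c_n\,(rH^n)^{(n-1)/n}\,\vol(a^i)^{1/n}\qquad\text{for all $i$ and all $j<n$}.
\]
Then $(a^1,\dots,a^r)$ is minimal for $H$.
\end{mainthm}

The essential point is that nothing is assumed about the ratios of the volumes. This is what allows a single degree $d$ to serve for all multiplicities. To prove it we cut a Newton--Okounkov simplex of $H$ into $r$ simplices of the prescribed volumes. Some of them may be extremely flat. However, if the large simplex is chosen at random, then all pieces are wide with respect to the lattice, and this suffices to reshape each of them by the moves of \cite{OAI3}.

As an application we obtain all cones of cycles on blown-up hypersurfaces.

\begin{mainthm}\label{thm:C}
Let $X\subset\IP^{n+1}$ be a very general hypersurface of degree $d\ge C_nr^{n-1}$, and let $\widetilde X$ be its blow-up at $r$ very general points. Let $1\le c\le n-1$. Write $H$ for the hyperplane class and $\Lambda_i$ for the class of a linear subspace of dimension $n-c$ in $E_i$. Every numerical class of codimension $c$ on $\widetilde X$ has the form $\alpha=aH^c-\sum b_i\Lambda_i$, and
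\begin{enumerate}
\item $\alpha$ is pseudoeffective if and only if $a\ge0$ and $\sum_i\max(b_i,0)^{n/c}\le d\,a^{n/c}$;
\item $\alpha$ is nef if and only if it is pseudoeffective and all $b_i\ge0$.
\end{enumerate}
In particular,
\[
\operatorname{Nef}(\widetilde X)=\Big\{aH-\sum m_iE_i:\ a,m_i\ge0,\ \ m_1^n+\dots+m_r^n\le d\,a^n\Big\}.
\]
\end{mainthm}

For $n=2$ the theorem says that the $E_i$ are the only negative curves on $\widetilde X$, which is the analogue of the $(-1)$-curves conjecture for these surfaces. For $r=1$ it gives the Seshadri constant $d^{1/n}$. For comparison, the cones of cycles on very general blow-ups of $\IP^n$ are known for small $r$ \cite{CLO} and are known not to be polyhedral for large $r$ \cite{LU2}, but they have not been determined in the non-polyhedral range. Our method does not settle the case of $\IP^n$, and it does not remove the bound on $r$; see Section~\ref{sec:questions}.

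\section{Monomial valuations and nef classes}\label{sec:prelim}

\subsection{Detecting sections}
For a weight $a$ put $\Delta(a)=\conv(0,a_1e_1,\dots,a_ne_n)$. Then $\nu_{z,a}(f)\le1$ says that $f$ has a non-zero Taylor coefficient with exponent in $\Delta(a)$. Volumes of convex bodies are normalised so that $\Delta(a)$ has volume $\vol(a)$.

\begin{defin}
Let $V$ be a finite-dimensional space of holomorphic functions, or of sections of a line bundle. A tuple $(a^1,\dots,a^r)$ \emph{detects} $V$ if there are charts $z^i$ at distinct points such that $\min_i\nu_{z^i,a^i}(f)\le1$ for all $0\ne f\in V$.
\end{defin}

The condition on the charts is that a linear map, given by finitely many Taylor coefficients, is injective. It involves only a finite jet of each chart and is open. On a variety it is Zariski open in the irreducible variety of tuples of such jets. Hence a tuple of total volume $L^n$ is minimal if and only if $(ka^1,\dots,ka^r)$ detects $H^0(X,kL)$ for every $k$.

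The condition depends on the weights only through the finite sets $\Delta(a^i)\cap\IZ^n$. There are countably many of these, so very general choices can be made for all real weights at once.

\begin{lem}\label{lem:semicont}
Let $\mathcal X\to T$ be a flat projective family over a smooth irreducible variety, with irreducible general fibre. Let $\mathcal L$ be a line bundle with $h^0(X_t,\mathcal L_t)$ constant. If a tuple detects $H^0(X_t,\mathcal L_t)$ for one $t$, then it does so for general $t$.
\end{lem}

\begin{proof}
The spaces $H^0(X_t,\mathcal L_t)$ form a vector bundle \cite[III.12.9]{Har}. The tuples of jets of charts at distinct smooth points of a fibre form a scheme that is smooth over $T$ with irreducible general fibre, and therefore irreducible. Injectivity holds on a non-empty open subset of it, whose image in $T$ is open.
\end{proof}

For a bounded set $P\subset\IR^n$ let $M(P)$ be the space of Laurent polynomials with exponents in $P\cap\IZ^n$, regarded as functions on $(\IC^*)^n$. We say that a tuple detects $P$ if it detects $M(P)$. For example, $a$ detects $\Delta(a)$, because $M(\Delta(a))$ is invariant under the translations of $\IC^n$.

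The next lemma is the usual degeneration to initial terms; compare \cite[Lemma~1.2]{LU2}. Given a monomial order, $\ini(f)$ denotes the least exponent of a power series $f$.

\begin{lem}\label{lem:initial}
Let $V=\bigoplus_\gamma V_\gamma\,y^\gamma$ be finite-dimensional, where $\gamma\in\IZ^{n-l}$ and each $V_\gamma$ consists of convergent power series in $z=(z_1,\dots,z_l)$. Fix a monomial order and put $A=\{(\ini(f),\gamma):0\ne f\in V_\gamma\}$. A tuple that detects $A$ also detects $V$, at points whose $z$-coordinates are as small as we like.
\end{lem}

\begin{proof}
Choose a basis of each $V_\gamma$ with distinct initial exponents and initial coefficients $1$. There is $\lambda\in\IR_{>0}^l$ such that, for each of these finitely many series $f$, the exponent $\ini(f)$ is the unique exponent of least $\lambda$-weight \cite[Lemma~1.1]{LU2}. As $t\to0$, the functions
\[
t^{-\langle\lambda,\ini(f)\rangle}f(t^{\lambda_1}z_1,\dots,t^{\lambda_l}z_l)\,y^\gamma
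\]
converge locally uniformly to the monomial basis of $M(A)$. So charts that work for $M(A)$ work for their span when $t$ is small. Transport these charts by the rescaling.
\end{proof}

It follows that one weight may be replaced by several, as in Biran's construction \cite{Bir}.

\begin{lem}\label{lem:compose}
If $(a^1,\dots,a^r)$ detects $V$ and $(b^1,\dots,b^s)$ detects $\Delta(a^1)$, then the tuple $(b^1,\dots,b^s,a^2,\dots,a^r)$ detects $V$.
\end{lem}

\begin{proof}
Let $V'$ be the subspace of those $f$ with $\nu_{z^i,a^i}(f)>1$ for all $i\ge2$. Expand in the chart $z^1$, and use a monomial order refining the order by $\nu_{z^1,a^1}$. All initial exponents of $V'$ lie in $\Delta(a^1)$. By Lemma~\ref{lem:initial} the tuple $(b^1,\dots,b^s)$ detects $V'$ at points close to the centre of $z^1$.
\end{proof}

\subsection{From minimality to nefness}
For $a=(m,\dots,m)$ the valuation $\nu_{z,a}$ is $\ord/m$ and depends only on the point. On surfaces, and for one point, the following is part of \cite[Lemma~2.1]{Rol}.

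\begin{prop}\label{prop:nef}
Let $X$ be smooth, $L$ ample, and $x_1,\dots,x_r\in X$ distinct. Let $m_i>0$ satisfy $\sum m_i^n=L^n$. Suppose that for all $k\ge1$ and $0\ne\sigma\in H^0(X,kL)$ there is an $i$ with $\ord_{x_i}\sigma\le km_i$. Then $D=L-\sum m_iE_i$ is nef on the blow-up $\widetilde X$ at these points.
\end{prop}

\begin{proof}
It is enough to consider an irreducible curve $C\subset\widetilde X$ that is not exceptional and meets some $E_i$, say in a point $y\in E_1$.

Choose a line bundle $A$ such that $T_{\widetilde X}\otimes A$ is globally generated. Then $\Omega_{\widetilde X}$ is a subbundle of a direct sum of copies of $A$. If an effective divisor $G$ has multiplicity $s$ along $C$, its $s$-jet is a non-zero section of $\operatorname{Sym}^s\Omega_{\widetilde X}\otimes\ko(G)$ on $C$. Therefore
\begin{equation}\label{eq:mult}
G\cdot C\ge-(A\cdot C)\,\mult_CG .
\end{equation}

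By assumption the map
\[
H^0(X,kL)\longrightarrow\bigoplus_i\ko_{X,x_i}/\fm_{x_i}^{\lfloor km_i\rfloor+1}
\]
is injective. Both sides have dimension $k^nL^n/n!+O(k^{n-1})$, so the cokernel has dimension $O(k^{n-1})$. Fix $0<\theta<1$, put $b_i=\lfloor\theta km_i\rfloor$, and let $W$ be the space of sections with $\ord_{x_i}\ge b_i$ for all $i$. The image of $W$ in $\fm_{x_1}^{b_1}/\fm_{x_1}^{\lfloor km_1\rfloor+1}$ has codimension $O(k^{n-1})$. This quotient has at least $(1-\theta)km_1$ graded pieces. So in some degree $t\ge b_1$ the leading forms of elements of $W$ span a space of codimension $O(k^{n-2})$ in the space of all forms of degree $t$ on $E_1$.

For $s\le t$, the forms of multiplicity greater than $s$ at $y$ have codimension $\binom{s+n-1}{n-1}$. Hence some $\sigma\in W$ has a leading form of multiplicity $o(k)$ at $y$. The strict transform of its divisor then has multiplicity $o(k)$ at $y$, and thus along $C$. Applying \eqref{eq:mult} to the member of $|kL-\sum b_iE_i|$ defined by $\sigma$ gives
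\[
\Big(kL-\sum b_iE_i\Big)\cdot C\ge-o(k).
\]
Divide by $k$, let $k\to\infty$, and then let $\theta\to1$.
\end{proof}

\section{Cyclic covers are unobstructed}\label{sec:covers}
In this section we deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B} and two further facts, all of which are proved in Section~\ref{sec:thin}.

For $0\ne f\in H^0(S,deH)$ let $\pi\colon X_f=\{w^d=f\}\to S$ be the cyclic cover inside the total space of $eH$, and put $L=\pi^*H$. We have $L^n=dH^n$, and the eigenspaces of the action of $\mu_d$ give
\begin{equation}\label{eq:eigen}
H^0(X_f,kL)=\bigoplus_{j=0}^{d-1}w^j\,\pi^*H^0\big(S,(k-je)H\big).
\end{equation}
For a weight $a$ we write $\bar a=(a_1,\dots,a_{n-1},a_n/d)$. The next proposition is the argument of \cite[Prop.~3.1]{Rol}, applied at several points; for other weights on surfaces see \cite{Cao}.

\begin{prop}\label{prop:cover}
Suppose that $(dk\bar a^1,\dots,dk\bar a^r)$ detects $H^0(S,dkH)$ in charts $z^i$ whose last coordinate is a local equation of $f$. Then $(ka^1,\dots,ka^r)$ detects $H^0(X_f,kL)$.
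\end{prop}

\begin{proof}
Multiplying a coordinate by a unit does not change a monomial valuation, so we may assume that $w^d=z^i_n$ near the centre of $z^i$. Above this centre $X_f$ is smooth, with coordinates $(z^i_1,\dots,z^i_{n-1},w)$. Let $\nu_i$ be the valuation of weight $a^i$ in these coordinates. It is invariant under $\mu_d$ and restricts to $\nu_{z^i,\bar a^i}$ on $S$.

The sections of $kL$ with $\nu_i>k$ for all $i$ form a $\mu_d$-stable subspace. If it is not zero, it contains an eigenvector $w^j\pi^*\tau$ with $\tau\ne0$. The $d$-th power of this eigenvector is the pull-back of $0\ne f^j\tau^d\in H^0(S,dkH)$. Thus $\nu_{z^i,\bar a^i}(f^j\tau^d)>dk$ for all $i$, contrary to the assumption.
\end{proof}

We therefore need branch divisors that follow general charts to high order. An \emph{$M$-jet of a hypersurface}, for $M\ge2$, is a subscheme with ideal $(z_n)+\fm^M$ for some chart $z$. Extending a notion from \cite{Rol}, we call a linear system \emph{$(r,M)$-inclusive} if the $r$-tuples of $M$-jets of its members, taken at smooth points, are Zariski dense among all $r$-tuples of $M$-jets of hypersurfaces.

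We also use the \emph{eccentricity} $\ecc(a)=\max_ja_j/\min_ja_j$ and the constant
\[
R=3^{2n^2(n+1)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $C_n=\max\{(c_nR)^n,\ 5(8nR)^{n-1}\}$. The hypothesis on $d$ persists when $r$ is lowered, so we consider exactly $r$ weights $a^i$, of total volume $dH^n$. Fix $k\ge1$. By \eqref{eq:eigen}, Lemma~\ref{lem:semicont} applies to the family of all $X_f$. As only countably many conditions occur, it is enough to find one $f$ such that $(ka^1,\dots,ka^r)$ detects $H^0(X_f,kL)$.

If $\ecc(a^i)>R$, put $m=\vol(a^i)^{1/n}$. By Corollary~\ref{cor:eccentric} below, $ka^i$ detects $\Delta(km,\dots,km)$. By Lemma~\ref{lem:compose} we may replace $a^i$ by $(m,\dots,m)$. So assume that $\ecc(a^i)\le R$ for all $i$.

The weights $\bar a^i$ have total volume $H^n$, and for $j<n$
\[
\bar a^i_j\ge\frac{\vol(a^i)^{1/n}}R=\frac{d^{1/n}}R\vol(\bar a^i)^{1/n}\ge c_n(rH^n)^{(n-1)/n}\vol(\bar a^i)^{1/n}.
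\]
By Theorem~\ref{thm:B}, the tuple $(dk\bar a^i)_i$ detects $H^0(S,dkH)$ in general charts $z^i$.

Put $M=2dR$. By Lemma~\ref{lem:inclusive} below, $|deH|$ is $(r,M)$-inclusive. So we may choose the charts in such a way that some $f\in H^0(S,deH)$ agrees with a unit times $z^i_n$ modulo $\fm^M$, for every $i$. Every element of $\fm^M$ has value at least
\[
M/\max_ja^i_j>d/a^i_n=\nu_{z^i,\bar a^i}(z^i_n).
\]
Hence replacing $z_n^i$ by a local equation of $f$ does not change the valuation, and Proposition~\ref{prop:cover} applies.
\end{proof}

\section{Thin valuations and inclusive linear systems}\label{sec:thin}
For convex bodies $P,Q\subset\IR^n$ we write $P\to Q$ if, for every $k>0$, each tuple that detects $kQ$ also detects $kP$. This relation is transitive.

\subsection{Warm-up: three known moves}
The moves recalled here are usually stated for the separation of jets. We include the short proofs, since we need them for detection.

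The \emph{compression} of $P$ in the direction $e_j$ is obtained by sliding each chord parallel to $e_j$ along its line until its lower end lies in the hyperplane $u_j=0$. Compression preserves convexity and volume, and commutes with dilations. We call a finite composition of compressions and elements of $\mathrm{GL}_n(\IZ)$ a \emph{shaking}.

\begin{lem}[{see \cite{OAI3,Ito,LU2}}]\label{lem:shake}
If $\Phi$ is a shaking, then $P\to\Phi(P)$.
\end{lem}

\begin{proof}
Elements of $\mathrm{GL}_n(\IZ)$ act by automorphisms of the torus. By Vandermonde, the span of $s$ distinct powers of $x_j$ has vanishing orders $0,\dots,s-1$ at $x_j=1$. A chord containing $s$ lattice points has length at least $s-1$. So for compressions the claim is Lemma~\ref{lem:initial} with $l=1$ and $z=x_j-1$.
\end{proof}

\begin{lem}[{see \cite{Dum}}]\label{lem:cut}
Let a hyperplane cut $P$ into $P'$ and $P''$. If one tuple detects $P'$ and another detects $P''$, then together they detect $P$.
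\end{lem}

\begin{proof}
Write $P\cap\IZ^n=A'\sqcup A''$ with $A'\subset P'$ and $A''\subset P''$, in such a way that a non-constant affine function $\ell$ is negative on $A'$ and positive on $A''$. Let $J'$ and $J''$ be the maps to Taylor coefficients that are injective on $M(A')$ and $M(A'')$. Translate the second set of charts by $t^\lambda\in(\IC^*)^n$, where $\lambda$ is the linear part of $\ell$. After rescaling the second component, the combined map sends $x^\alpha$ to $(J'x^\alpha,\,t^{\ell(\alpha)}J''x^\alpha)$. Divide the columns with $\alpha\in A''$ by $t^{\ell(\alpha)}$. As $t\to\infty$, the matrix tends to a block diagonal matrix with injective blocks. For large $t$ it is therefore injective, and the points are distinct.
\end{proof}

The third move is the key step of \cite{OAI3}; see also \cite[Prop.~8.1]{Ito}. We follow the presentation in \cite[Prop.~1.8]{LU2}.

\begin{lem}[OpenAI]\label{lem:node}
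Let $i\ne j$, $a_i\ge a_j$ and $t\ge3$. Let $a'$ arise from $a$ by replacing $(a_i,a_j)$ with $(ta_i,a_j/t)$. Then $\Delta(a)\to\Delta(a')$.
\end{lem}

\begin{proof}
We may take $(i,j)=(1,2)$. Put $(A,B)=(a_1,a_2)$ and
\[
c=\min(A/3,B/2),\qquad \ell=AB/c=\max(2A,3B),
\]
so that $c<\ell\le tA$. Choose $\beta\in(0,c]$ with $tA-\beta=pc$ for an integer $p$, and put $\alpha=\ell-\beta$. When the last $n-2$ exponents are fixed, the slice of $k\Delta(a)$ is a triangle $\kappa\Delta(A,B)$. All the following steps act on these slices and commute with dilations.

Let $g=x_2^2-x_1^2(1+x_1)$, and choose coordinates $(\xi,\eta)$ at the origin with $g=\xi\eta$. Use a monomial order refining the grading in which $\xi,\eta$ have degrees $1/\alpha,1/\beta$. Write $0\ne f\in M(\kappa\Delta(A,B))$ as $f=g^qf_0$ with $g\nmid f_0$. Then $f_0\in M(s\Delta(A,B))$, where $s=\kappa-q/c$. The polynomial $f_0(v^2-1,v^3-v)$ is non-zero of degree at most $s\ell=s\alpha+s\beta$. Its orders at $v=\pm1$ are the orders of $f_0$ along the two branches of $g$. So $f_0$ contains a power of $\xi$ with exponent at most $s\alpha$, or a power of $\eta$ with exponent at most $s\beta$. Consequently
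\[
\ini(f)\in(q,q)+s\Delta(\alpha,\beta)\subset\kappa Q,\qquad Q=\conv\big((0,0),(\alpha,0),(c,c),(0,\beta)\big).
\]
By Lemma~\ref{lem:initial} we may replace $\Delta(A,B)$ by $Q$. (The resulting charts can be moved into the torus, because detection is an open condition.)

Apply $(u_1,u_2)\mapsto(u_1-u_2,u_2)$ to $Q$ and compress vertically. Since $\beta\le c$, the result is the triangle with vertices $(-\beta,0)$, $(\alpha,0)$ and $(0,c)$. The shear $(u_1,u_2)\mapsto(u_1+pu_2,u_2)$ moves the apex to $(tA-\beta,c)$. The new triangle has horizontal width $tA$, and its longest vertical chord has length $c\ell/(tA)=B/t$. A vertical and then a horizontal compression turn it into $\Delta(tA,B/t)$. We conclude by Lemma~\ref{lem:shake}.
\end{proof}

\begin{cor}\label{cor:eccentric}
If $\vol(a)=m^n$ and $\ecc(a)\ge R$, then $\Delta(m,\dots,m)\to\Delta(a)$.
\end{cor}

\begin{proof}
Put $\beta_j=\log_3(a_j/m)$, ordered so that $\beta_1\ge\dots\ge\beta_n$. As $\sum\beta_j=0$, both $\beta_1$ and $-\beta_n$ are at least $(\beta_1-\beta_n)/n\ge2n(n+1)$. In these logarithmic coordinates, Lemma~\ref{lem:node} allows us to transfer any amount $\ge1$ from one entry to another that is at least as large. We have to get from $0$ to $\beta$.

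First transfer $n+1$ from entry $n$ to entry $1$. Call $j$ small if $|\beta_j|<n$. For each small $j$, transfer $n+1$ from entry $n$ to entry $j$, and then $n+1-\beta_j$ from entry $j$ to entry $1$. Now the small entries are correct, and entries $1$ and $n$ have absolute value at most $n(2n+1)$.

Each remaining entry is either non-negative and must still gain at least $n$, or non-positive and must still lose at least $n$. Total gain and total loss agree. Assign the amount $1$ to each pair consisting of a losing and a gaining entry, and distribute the rest among these pairs. All the resulting transfers are allowed.
\end{proof}

\subsection{Cutting a simplex into wide pieces}
The \emph{lattice width} of a convex body $P$ is the least length of an interval $\xi(P)$, where $\xi$ is a non-zero integral linear form. By Khinchin's flatness theorem \cite[Ch.~VII, Sect.~8]{Bar} there is a constant $\varphi_n\ge1$ such that every convex body in $\IR^n$ of lattice width at least $\varphi_n$ contains a lattice point.

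Lattice width is known to control toric Seshadri constants up to a constant factor \cite{AI}. For simplices we need a version in which no volume is lost.

\begin{lem}\label{lem:simplex}
Let $T$ be a simplex with real vertices, of volume $v$ and lattice width at least $w$. Then $T\to\Delta(a)$ for a weight $a$ with $\vol(a)=v$ and $a_j\ge w/(2\varphi_n)$ for all $j$.
\end{lem}

\begin{proof}
Put $\mu=\varphi_n/w$. Every translate of $\mu T$ contains a lattice point. Using only this property, we construct by induction on $n$ a weight $a$ with all $a_j\ge1/(2\mu)$ and a shaking $\Phi$ such that
\[
\Phi(\lambda T+p)=\lambda\Delta(a)\qquad\text{for all }\lambda\ge0,\ p\in\IR^n.
\]
For $n=1$ one compression suffices.

For $n>1$ we may assume $T=\conv(0,F)$, where $F$ is a facet. If $p\in F$, then $\mu T+\mu p$ is contained in $2\mu T$ and does not contain $0$. So $2\mu T$ contains a primitive lattice vector, and after a unimodular change of basis this vector is $e_n$. The ray through $e_n$ meets $F$ in a point $a_ne_n$ with $a_n\ge1/(2\mu)$.

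The projection $T'$ of $T$ along $e_n$ equals the projection of $F$. It is a simplex of volume $v/a_n$, and every translate of $\mu T'$ contains a point of $\IZ^{n-1}$. The compression of $T$ in the direction $e_n$ contains the pyramid with base $T'$ and apex $a_ne_n$. The two have the same volume, so they are equal. Hence the slice at height $y$ of the compression of $\lambda T+p$ is a translate of $(\lambda-y/a_n)T'$. Now apply the shaking for $T'$ to the first $n-1$ coordinates.

The lemma follows from Lemma~\ref{lem:shake}.
\end{proof}

\begin{prop}\label{prop:random}
Let $v_1\ge\dots\ge v_r>0$ have sum $\delta\ge1$. There is a weight $(A,h_2,\dots,h_n)$ of volume $\delta$, with all $h_j\le1/3$, such that $\Delta(A,h_2,\dots,h_n)$ can be cut by successive hyperplanes into simplices $T_1,\dots,T_r$, where $T_i$ has volume $v_i$ and lattice width at least
\[
w_i=\frac1{12}\Big(\frac{v_i}{r\delta}\Big)^{1/n}.
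\]
\end{prop}

\begin{proof}
Put $U=6^nr\delta$ and $h=1/(6r^{1/n})$, so that $Uh^n=\delta$. Choose $u_2,\dots,u_n$ independently and uniformly in $[U,2U]$, and set
\[
A=(\delta u_2\cdots u_n)^{1/n},\qquad h_j=A/u_j .
\]
Then $Ah_2\cdots h_n=\delta$, and we have $Uh\le A\le2Uh$ and $h/2\le h_j\le2h\le1/3$.

Let $\theta_i=(v_1+\dots+v_i)/\delta$. Thus $\theta_0=0$, and $\theta_i\ge1/r$ for $i\ge1$. The hyperplanes through $h_2e_2,\dots,h_ne_n$ and $\theta_iAe_1$ cut the simplex into the pieces
\[
T_i=\conv(\theta_{i-1}Ae_1,\ \theta_iAe_1,\ h_2e_2,\dots,h_ne_n),
\]
of volumes $v_i$.

Suppose that $T_i$ has width less than $w_i$ for an integral form $(q,p_2,\dots,p_n)\ne0$ with $q\ge0$. If $q=0$, the width is at least $h/2\ge w_i$. So $q\ge1$. Comparing the values at the vertices, we get $qAv_i/\delta<w_i$ and $|q\theta_iA-p_jh_j|<w_i$. Hence
\[
1\le q<\frac{w_i\delta}{Uhv_i},\qquad \operatorname{dist}(q\theta_iu_j,\IZ)<\frac{2w_i}h\quad(j=2,\dots,n).
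\]
For fixed $q$, the numbers $q\theta_iu_j$ are independent and uniformly distributed on an interval of length $q\theta_iU\ge1$. Each of them lies within $\epsilon$ of an integer with probability at most $4\epsilon$. So the probability that $T_i$ has lattice width less than $w_i$ is at most
\[
\frac{w_i\delta}{Uhv_i}\Big(\frac{8w_i}h\Big)^{n-1}=\frac{8^{n-1}w_i^n}{v_i}<\frac1r .
\]
Summing over $i$, we see that some choice of the $u_j$ works for all pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\delta=H^n$ and $v_i=\vol(a^i)$, numbered in decreasing order. We take $c_n=3(24\varphi_n)^{n-1}$.

Choose a general flag of linear sections of $S$ and coordinates adapted to it. For the lexicographic order, the initial exponents of the sections of $kH$ lie in $k\Delta(1,\dots,1,\delta)$; see \cite[Example~3.1]{Ito} or \cite[Lemma~1.3]{LU2}. By Lemma~\ref{lem:initial}, and after permuting coordinates, it suffices to show that $(ka^1,\dots,ka^r)$ detects $k\Delta(\delta,1,\dots,1)$.

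Let $A$, $h_j$ and $T_i$ be as in Proposition~\ref{prop:random}. Since $h_j\le1/3$, applying Lemma~\ref{lem:node} to the pairs $(1,j)$ gives
\[
\Delta(\delta,1,\dots,1)\to\Delta(A,h_2,\dots,h_n).
\]
By Lemma~\ref{lem:cut} it remains to prove that $T_i\to\Delta(a^i)$ for each $i$.

Put $K=24\varphi_n(r\delta)^{1/n}$. Lemma~\ref{lem:simplex} gives $T_i\to\Delta(b)$, where $\vol(b)=v_i$ and all $b_j\ge v_i^{1/n}/K$. It follows that all $b_j\le K^{n-1}v_i^{1/n}$, so the hypothesis yields $a^i_j\ge3b_j$ for $j<n$. We may assume that $b_n$ is the smallest entry. Applying Lemma~\ref{lem:node} to the pairs $(j,n)$, we raise $b_j$ to $a^i_j$ for $j=1,\dots,n-1$. The last entry is then $a^i_n$, because the volume is unchanged.
\end{proof}

\subsection{Inclusive linear systems}

\begin{lem}\label{lem:inclusive}
If $d\ge5(8nrR)^{n-1}$, then $|deH|$ is $(r,2dR)$-inclusive for every $e\ge1$.
\end{lem}

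\begin{proof}
Adding a general divisor reduces us to $e=1$. Pulling back by a finite linear projection, which is \'etale at general points, reduces us to $S=\IP^n$. Put $M=2dR$ and $b=8nrR$. Let $u=(b,b^2,\dots,b^{n-1})$, and write $|\cdot|$ for the sum of the entries, so that $|u|\le2b^{n-1}\le d$. Consider the graph
\[
Y=\{x_n=x^u\},\qquad x=(x_1,\dots,x_{n-1})\in(\IC^*)^{n-1}.
\]
We claim that the polynomials of degree at most $d$ surject onto $\bigoplus_i\ko_{Y,p_i}/\fm_{p_i}^M$, for any $r$ distinct points $p_i\in Y$.

For $1\le l\le n-1$ let $g_l=(0,\dots,0,1,b,\dots,b^{n-1-l})$, with the entry $1$ in position $l$. These vectors form a basis of $\IZ^{n-1}$, and the entries of $b^{-l}u-g_l$ lie in $[0,1/b]$. Let $j_1,\dots,j_{n-1}\ge0$ be integers with sum at most $rM$. Put
\[
\kappa=\sum_lj_lb^{-l}\le\frac{rM}b=\frac d{4n},\qquad N=\Big\lceil\frac d{4n}\Big\rceil .
\]
The entries of $\kappa u-\sum j_lg_l$ lie in $[0,N]$. So
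\[
\alpha=(N,\dots,N)+\sum_lj_lg_l-\lfloor\kappa\rfloor u
\]
is a vector of non-negative integers, and
\[
|\alpha|+\lfloor\kappa\rfloor\le|u|+nN\le2b^{n-1}+d/4+n\le d .
\]
On $Y$ the monomial $x^\alpha x_n^{\lfloor\kappa\rfloor}$ equals $(x_1\cdots x_{n-1})^N\prod_l(x^{g_l})^{j_l}$. Thus, up to a fixed unit, we obtain all polynomials of degree at most $rM$ in the coordinates $x^{g_l}$ of $Y$. These surject onto $\bigoplus_i\ko_{Y,p_i}/\fm_{p_i}^M$, which proves the claim.

If $s$ is a small polynomial of degree at most $d$, then near each $p_i$ the hypersurface $x_n-x^u=s$ is the graph of a function $\phi_s(x)$. The derivative of $s\mapsto\phi_s$ at $0$ is $s\mapsto s|_Y$. By the claim, the map sending $s$ to the expansions of $\phi_s$ modulo $\fm^M$ at the $r$ base points is a submersion at $0$. Letting the base points vary as well, we obtain a non-empty Euclidean open set of $r$-tuples of $M$-jets. Such a set is Zariski dense.
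\end{proof}

\section{Some blow-ups with round cones}\label{sec:appl}

\begin{cor}\label{cor:hyp}
A very general hypersurface $X\subset\IP^{n+1}$ of degree $d\ge C_nr^{n-1}$ is $r$-unobstructed for $\ko_X(1)$. More generally, so is a very general complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_l,d)$, provided that $d\ge C_n(rd_1\cdots d_l)^{n-1}$.
\end{cor}

\begin{proof}
Let $S\subset\IP^{n+l}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_l)$, with $S=\IP^n$ if $l=0$. The equations of $S$ together with $w^d=f$ define a complete intersection of the required type in $\IP^{n+l+1}$. It is a cyclic cover as in Theorem~\ref{thm:A}, with $e=1$. Now apply Lemma~\ref{lem:semicont} to the family of all complete intersections of this type.
\end{proof}

\subsection{Cycles of every codimension}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Corollary~\ref{cor:hyp} and Proposition~\ref{prop:nef} to the weights $(m_i,\dots,m_i)$. They show that $H-\sum m_iE_i$ is nef whenever all $m_i>0$ and $\sum m_i^n=d$. As explained in Section~\ref{sec:prelim}, one very general configuration serves for all $m_i$. The nef cone is closed and convex and contains $H$. So
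\begin{equation}\label{eq:nef}
aH-\sum m_iE_i\ \text{ is nef if }\ a,m_i\ge0\ \text{ and }\ \sum m_i^n\le d\,a^n .
\end{equation}

The rational Hodge classes of codimension $c$ on $X$ are multiples of $H^c$. For $2c\ne n$ this is the Lefschetz hyperplane theorem together with Poincar\'e duality. For $2c=n$ it is the Noether--Lefschetz theorem \cite{Del}, which applies as $d\ge n+2$. Hence the classes of codimension $c$ on $\widetilde X$ are spanned by $H^c$ and the classes $\Lambda_i=-(-E_i)^c$. For $\alpha=aH^c-\sum b_i\Lambda_i$ we have
\[
\alpha\cdot\Big(H-\sum m_iE_i\Big)^{n-c}=ad-\sum b_im_i^{n-c}.
\]
Powers of nef divisors are both nef and pseudoeffective. So if $\alpha$ is pseudoeffective or nef, then by \eqref{eq:nef} this number is non-negative for all $m_i\ge0$ with $\sum m_i^n\le d$. By the equality case of H\"older's inequality, this means
\[
ad\ge d^{(n-c)/n}\Big(\sum\max(b_i,0)^{n/c}\Big)^{c/n},
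\]
which is the condition in (1). If $\alpha$ is nef, then moreover $b_i\ge0$, because $b_i$ is the degree of $\alpha$ on a linear subspace of dimension $c$ in $E_i$.

Conversely, suppose that the condition in (1) holds. If all $b_i\ge0$, then
\[
\alpha=\Big(a^{1/c}H-\sum b_i^{1/c}E_i\Big)^c
\]
is a power of a nef divisor by \eqref{eq:nef}, so it is nef and pseudoeffective. In general $\alpha$ is the sum of such a class and non-negative multiples of the $\Lambda_i$, so it is pseudoeffective.
\end{proof}

For $n=2$, an irreducible curve other than the $E_i$ has all $b_i\ge0$. It is therefore nef, and its self-intersection is non-negative.

\subsection{Arbitrarily many points}
The degree only has to be large compared with the number of \emph{different} multiplicities.

\begin{cor}\label{cor:many}
Let $X\subset\IP^{n+1}$ be very general of degree $d\ge C_n(3^ns)^{n-1}$, and blow up any number of very general points. If the numbers $m_i>0$ take at most $s$ values, then $H-\sum m_iE_i$ is nef if and only if $\sum m_i^n\le d$.
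\end{cor}

\begin{proof}
The inequality is necessary, and to prove it sufficient we may assume equality. Let $N\ge3^n$ and $m'=N^{1/n}m$. Lemma~\ref{lem:node} gives $\Delta(m',\dots,m')\to\Delta(Nm,m,\dots,m)$. The latter simplex is cut into the $N$ pieces
\[
\conv\big((i-1)me_1,\ ime_1,\ me_2,\dots,me_n\big),\qquad 1\le i\le N.
\]
Each is a translate of a unimodular image of $\Delta(m,\dots,m)$, and compressions remove the translation. By Lemmas~\ref{lem:shake} and~\ref{lem:cut}, $N$ copies of $(km,\dots,km)$ detect $\Delta(km',\dots,km')$.

Now replace each group of $N\ge3^n$ equal multiplicities $m$ by the single multiplicity $m'$. At most $3^ns$ multiplicities remain, and the corresponding tuple is minimal by Corollary~\ref{cor:hyp}. By Lemma~\ref{lem:compose} the original tuple is minimal too, and Proposition~\ref{prop:nef} applies.
\end{proof}

\section{Remarks and open questions}\label{sec:questions}

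\begin{rem}[Seshadri constants]
Let $X$ be as in Theorem~\ref{thm:C}, and blow up at most $r-1$ very general points. Then every ample class $D$ on the blow-up has Seshadri constant $(D^n)^{1/n}$ at a very general point.
\end{rem}

\begin{rem}[Rational points on the boundary]
The curved part of the boundary of the nef cone lies on the Fermat hypersurface $\sum m_i^n=da^n$. Suppose that $n\ge3$, $r=2$ and $d$ is an $n$-th power. By Fermat's Last Theorem, every nef line bundle with $m_1,m_2>0$ is then ample.
\end{rem}

\begin{rem}[Small degree]
Some lower bound on $d$ is needed. A tangent hyperplane section has a double point, so a $1$-unobstructed hypersurface of degree $d\ge2$ must have $d\ge2^n$. Our constant $C_n$ is far larger, and we have not tried to optimise it.
\end{rem}

\begin{rem}[More points]
We expect Theorem~\ref{thm:C} to hold for all $r$ once $d$ is large in terms of $n$, and Corollary~\ref{cor:many} points in this direction. The proof given here cannot show it, because each point uses a general jet of the branch divisor and only finitely many such jets are available. The proof also needs a branch divisor in the first place, so it says nothing about the $(-1)$-curves conjecture for the plane.
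\end{rem}

\begin{thebibliography}{DHKRS}
\bibitem[AI]{AI} F.~Ambro, A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).
\bibitem[Bar]{Bar} A.~Barvinok, \emph{A course in convexity}, Grad. Stud. Math. 54, Amer. Math. Soc., 2002.
\bibitem[Bir]{Bir} P.~Biran, \emph{Constructing new ample divisors out of old ones}, Duke Math. J. 98 (1999).
\bibitem[Bru]{Bru} J.~Bruce, \emph{A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.
\bibitem[Cao]{Cao} X.~Cao, \emph{Strict Nagata inequalities on very general complete intersection surfaces}, arXiv:2612.00688.
\bibitem[CLO]{CLO} I.~Coskun, J.~Lesieutre, J.~C.~Ottem, \emph{Effective cones of cycles on blowups of projective space}, Algebra Number Theory 10 (2016).
\bibitem[Del]{Del} P.~Deligne, \emph{Le th\'eor\`eme de Noether}, SGA 7 II, Expos\'e XIX, Lecture Notes in Math. 340, Springer, 1973.
\bibitem[DHKRS]{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e, T.~Szemberg, \emph{Very general monomial valuations of $\IP^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017).
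\bibitem[Dum]{Dum} M.~Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. 90 (2007).
\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.
\bibitem[Ito]{Ito} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.
\bibitem[LU1]{LU1} A.~Laface, L.~Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.
\bibitem[LU2]{LU2} A.~Laface, L.~Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.
\bibitem[MMSZ]{MMSZ} G.~Malara, \L.~Merta, J.~Szpond, M.~Zieli\'nski, \emph{Dihedral reflections and an infinite series of irrational Seshadri constants}, arXiv:2610.01783.
\bibitem[OAI1]{OAI1} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026.
\bibitem[OAI2]{OAI2} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, 2026.
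\bibitem[OAI3]{OAI3} OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, 2026.
\bibitem[Rol]{Rol} S.~Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.
\bibitem[Tev]{Tev} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.
\end{thebibliography}

\end{document}
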